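\documentclass[12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[pdfborder={0 0 0}]{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\rL}{\mathrm{L}}
\newcommand{\rR}{\mathrm{R}}
\newcommand{\Mob}{\mathrm{M\ddot{o}b}}
\newcommand{\uMob}{\widetilde{\Mob}}
\newcommand{\cyl}{\widetilde{M}}
\DeclareMathOperator{\Ad}{Ad}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\title{A short proof of M\"obius covariance for scale covariant\\
Haag-Kastler nets in two dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Morinelli and Tanimoto showed that a two-dimensional Haag-Kastler net with
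Poincar\'e and dilation symmetry is M\"obius covariant, provided that the modular
groups of the wedge and the lightcone are geometric and that either a modular
covariance condition or a form of strong additivity holds. We give a short proof
under the same hypotheses. The two longest steps of the original argument show that
the left and right M\"obius groups commute and that the spacelike rotation by $2\pi$
is trivial. We obtain both from Borchers' theorem, applied to the special conformal
transformations. The modular objects of double cones are never used.
\end{abstract}

\section{Introduction}

A relativistic quantum field theory without a preferred length scale often turns out
to be conformally invariant, and it is an old problem to say when this must happen
\cite{Nakayama15}. In two dimensions, the physical arguments of Zamolodchikov and
Polchinski \cite{Zamolodchikov86,Polchinski88} rest on the stress-energy tensor.
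For nets of von Neumann algebras, modular theory can take its place. Guido, Longo and
Wiesbrock \cite{GLW98} showed that a local translation-dilation covariant net on the
line is M\"obius covariant as soon as dilations give the modular group of a half-line.

The corresponding result in $1+1$ dimensions is due to Morinelli and Tanimoto
\cite[Theorem 3.3 and Corollary 3.4]{MT19}. They prove that a Haag-Kastler net with
the Bisognano-Wichmann property for wedges extends to a M\"obius covariant net on the
Einstein cylinder under the following conditions.
\begin{itemize}
\item The net is dilation covariant, the vacuum is cyclic and separating for the
algebra of the forward lightcone, and dilations give its modular group.
\item Either (a) the modular group of a half-band moves the algebra of one double
cone as expected, or (b) a variant of strong additivity holds.
\end{itemize}
Their proof has three stages. First, a representation of the covering of the M\"obius
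group is built for each lightray. Next, the two representations are shown to commute.
For this the modular group of a double cone is determined, by a computation with three
half-sided modular inclusions followed by a limit along growing double cones. Last, a
spin-statistics theorem is proved by extending the net to the cylinder, establishing
PCT symmetry for double cones, and comparing the modular conjugations of a wedge and
a double cone.

We keep the first stage, in a condensed form, and replace the other two by one
observation. Once the representation for a lightray is known, its special conformal
transformations have a generator of definite sign, being conjugate to translations.
Borchers' theorem therefore applies to every algebra which they map into itself.
\begin{itemize}
\item Under (a), this includes the half-band algebra from which the \emph{other}
representation is built. The part of Borchers' theorem concerning the modular group
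then says that the two representations commute.
\item It also includes the wedge algebra. The part concerning the modular conjugation
$J$ then says that $J$ inverts the spacelike rotation by $\pi$. By wedge duality $J$
also commutes with this rotation, whose square is thus trivial.
\end{itemize}

The ingredients have precedents. Lemma \ref{lem:three} is a version of
\cite[Lemma 1.1]{GLW98}. Lemmas \ref{lem:chiral} and \ref{lem:cov} and Proposition
\ref{prop:ba} follow the ideas of \cite[Lemma 3.1 and Proposition 3.2]{MT19}. For nets
already known to be conformal, Borchers' theorem was used in \cite[Lemma 2.1]{BGL93}
and \cite{GF93} to show that a modular group differs from the geometric flow by
unitaries commuting with the conformal group. We use that argument when only half of
the group is known to act covariantly, and the commuting unitaries supply the other
half. Playing a modular conjugation against a rotation by $\pi$ is the familiar
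mechanism of algebraic spin-statistics theorems
\cite{Kuckert95,GL96,Longo08}; see \cite{MNO26} for a recent general treatment.

No result of \cite{MT19} is assumed. Apart from elementary Lie theory and
Tomita-Takesaki theory, we quote only Borchers' theorem and the structure theorem for
half-sided modular inclusions, both of which are also used in \cite{MT19}.

Section \ref{sec:prelim} fixes the geometry, the quoted results and the axioms.
Section \ref{sec:proof} contains the proof, and Section \ref{sec:comments} some
comments on it.

\section{Preliminaries}\label{sec:prelim}

All representations are unitary and strongly continuous.

\subsection{The M\"obius group of a lightray}

The group $\Mob=\mathrm{PSL}(2,\RR)$ acts on the circle $\RR\cup\{\infty\}$. Its
universal covering $\uMob$, with unit $\iota$, acts on the universal covering $\Sigma$
of the circle. We parametrize $\Sigma$ by the angle $\theta$, where
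$x=\tan(\theta/2)$, and identify the line $\RR$ with $\{|\theta|<\pi\}$. An
\textbf{arc} is a nonempty open connected subset of $\Sigma$ of angular length less
than $2\pi$. An \textbf{interval} is an arc contained in $\RR$, that is, a bounded
open interval or an open half-line. Endpoints are given in the coordinate $x$.

We use the rotations $\rho_\theta$ and the one-parameter groups
\[
 \tau_a x=x+a,\qquad \sigma_a x=\frac{x}{1+ax},\qquad
 \Lambda_\pm(t)x=e^{\mp2\pi t}x,
\]
and denote their lifts to $\uMob$ by the same symbols. They satisfy
\begin{equation}\label{eq:rel}
 \sigma_a=\rho_\pi\tau_{-a}\rho_{-\pi},\qquad
 \Lambda_+(t)\sigma_a\Lambda_+(-t)=\sigma_{e^{2\pi t}a},\qquad
 \rho_\pi=\tau_1\sigma_{-1}\tau_1 .
\end{equation}
The last identity holds in $\uMob$ because both sides cover $x\mapsto-1/x$ and send
$\theta=0$ to $\theta=\pi$. Let $\PP$ be the group generated by $\tau$ and $\Lambda_+$.

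The group $\uMob$ acts transitively on arcs. The stabilizer of the arc $I=g\RR_+$ is
the one-parameter group $\Lambda_I(t)=g\Lambda_+(t)g^{-1}$; in particular
$\Lambda_{\RR_\pm}=\Lambda_\pm$. (In \cite{MT19} this element is written
$\Lambda_I(2\pi t)$.) Put
\[
 I_1=(-\infty,1),\qquad I_2=(0,1),\qquad I_3=(0,\infty),\qquad \Lambda_k=\Lambda_{I_k}.
\]
The vector fields generating the $\Lambda_k$ are multiples of $x-1$, $x(x-1)$ and $x$,
so they form a basis of the Lie algebra. For $k\ne l$, the intervals $I_k$ and $I_l$
have one common endpoint on the circle, and $\Lambda_k,\Lambda_l$ generate the
two-dimensional group $\PP_{kl}$ of M\"obius transformations fixing it. Thus
$\PP_{13}=\PP$, and $\uMob$ is generated by $\PP$ together with either $\Lambda_2$ or
$\sigma$.

\begin{lemma}\label{lem:three}
Let $R_1,R_2,R_3$ be one-parameter unitary groups. Suppose that for each $k<l$ there
is a representation of $\PP_{kl}$ sending $\Lambda_k(t)$ to $R_k(t)$ and
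$\Lambda_l(t)$ to $R_l(t)$. Then there is a representation of $\uMob$ sending
$\Lambda_k(t)$ to $R_k(t)$ for $k=1,2,3$.
\end{lemma}

\begin{proof}
Near $\iota$, each element is uniquely of the form
$g=\Lambda_1(t_1)\Lambda_2(t_2)\Lambda_3(t_3)$ with small $t_k$. Put
$V(g)=R_1(t_1)R_2(t_2)R_3(t_3)$. Likewise $(s,t)\mapsto\Lambda_k(s)\Lambda_l(t)$ is a
chart of $\PP_{kl}$. So for small $s,t$ we have
$\Lambda_l(t)\Lambda_k(s)=\Lambda_k(s')\Lambda_l(t')$ with small $s',t'$, and by
hypothesis the same identity holds for $R_k,R_l$. Three such exchanges bring a product
with indices $123123$ into the order $112233$. Hence $V(gh)=V(g)V(h)$ for $g,h$ near
$\iota$. A local homomorphism of a simply connected Lie group extends to a
homomorphism \cite[Chapter II]{Chevalley46}. The extension is strongly continuous
because $V$ is so near $\iota$.
\end{proof}

\subsection{Minkowski space and the Einstein cylinder}

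In lightlike coordinates, Minkowski space is $M=\RR\times\RR$, and $(x,y)$ is
spacelike to $(x',y')$ if $(x-x')(y-y')<0$. The Poincar\'e group and the dilations
together form $\PP\times\PP$. We call a product of two intervals a \textbf{rectangle}.
The bounded rectangles are the double cones of $M$. We single out
\begin{gather*}
 W_\rL=\RR_+\times\RR_-,\qquad W_\rR=\RR_-\times\RR_+,\qquad V_+=\RR_+\times\RR_+,\\
 B_\rL=\RR_+\times(0,1),\qquad B_\rR=(0,1)\times\RR_+,\qquad D_0=(0,1)\times(0,1).
\end{gather*}

Let $\zeta=\rho_{-2\pi}\times\rho_{2\pi}$. The \textbf{two-dimensional M\"obius group}
$G=(\uMob\times\uMob)/\langle\zeta\rangle$ acts on the \textbf{Einstein cylinder}
$\cyl=(\Sigma\times\Sigma)/\langle\zeta\rangle$, which contains $M$, and preserves its
causal structure \cite[Section 1]{BGL93}. The double cones of $\cyl$ are the images of
products of two arcs, so they include all rectangles. The group $G$ permutes them
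transitively. The open spacelike complement of $W_\rL$ in $\cyl$ is $W_\rR$.

\subsection{Modular theory and half-sided modular inclusions}

Let $\M$ be a von Neumann algebra with a cyclic and separating vector $\Omega$, and
let $\Delta_\M,J_\M$ be its modular operator and conjugation. We use the following
standard facts \cite{TakesakiII}. The modular objects of $\M'$ are
$\Delta_\M^{-1},J_\M$. If a unitary $u$ fixes $\Omega$, those of $u\M u^*$ are
$u\Delta_\M u^*,uJ_\M u^*$. In particular, $u$ commutes with $\Delta_\M$ if it
normalizes $\M$, and it commutes with $J_\M$ if $u\M u^*=\M'$. By Takesaki's theorem,
a von Neumann subalgebra of $\M$ which is invariant under the modular group and has
$\Omega$ as a cyclic vector equals $\M$.

\begin{theorem}[Borchers \cite{Borchers92}; see also \cite{Florig98}]\label{thm:borchers}
Let $T(a)=e^{iaH}$ fix $\Omega$, with $\pm H\ge0$ and $\Ad T(a)(\M)\subset\M$ for
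$a\ge0$. Then, for all real $a,t$,
\[
 \Delta_\M^{it}T(a)\Delta_\M^{-it}=T(e^{\mp2\pi t}a),\qquad J_\M T(a)J_\M=T(-a).
\]
\end{theorem}

\begin{theorem}[Wiesbrock \cite{Wiesbrock93}, Araki-Zsid\'o \cite{AZ05}]\label{thm:hsmi}
Let $\Omega$ be cyclic and separating for both algebras $\N\subset\M$, and let
$I\subset K$ be intervals with exactly one common endpoint. Suppose that
$\Ad\Delta_\M^{it}(\N)\subset\N$ whenever $\Lambda_K(t)I\subset I$. Then the subgroup
of $\Mob$ generated by $\Lambda_I$ and $\Lambda_K$ has a representation sending
$\Lambda_I(t)$ to $\Delta_\N^{it}$ and $\Lambda_K(t)$ to $\Delta_\M^{it}$.
\end{theorem}

For $I=(1,\infty)$ and $K=\RR_+$ this is \cite[Theorem 2.1(10)]{AZ05}. The reflected
case follows on conjugating both algebras by an antiunitary, which reverses the
modular parameter. Every other pair $I\subset K$ is a M\"obius image of one of these
two.

\subsection{Haag-Kastler nets}

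We consider von Neumann algebras $\A(D)$ on a common Hilbert space, indexed by the
double cones of $M$, together with a representation $U$ of the Poincar\'e group and a
unit vector $\Omega$. For a rectangle $X$ put $\A(X)=\bigvee_{D\subset X}\A(D)$, and
write $\Delta_X$ for the modular operator of $(\A(X),\Omega)$. The axioms, with their
numbering, are those of \cite{MT19}.

\begin{enumerate}
\item[(HK1)] \textbf{Isotony:} $\A(D_1)\subset\A(D_2)$ for $D_1\subset D_2$.
\item[(HK2)] \textbf{Locality:} algebras of spacelike separated double cones commute.
\item[(HK3)] \textbf{Poincar\'e covariance:} $\Ad U(g)(\A(D))=\A(gD)$.
\item[(HK4)] \textbf{Positive energy:} $U(\tau_a\times\iota)$ and
$U(\iota\times\tau_a)$ have positive generators.
\item[(HK5)] \textbf{Vacuum:} $\Omega$ is the only Poincar\'e invariant unit vector up
to a phase, and it is cyclic for each $\A(D)$.
\item[(HK6)] \textbf{Bisognano-Wichmann property:}
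$\Delta_{W_\rL}^{it}=U(\Lambda_+(t)\times\Lambda_-(t))$.
\item[(HK7)] \textbf{Dilation covariance:} $U$ extends to a representation of
$\PP\times\PP$ for which (HK3) still holds.
\item[(HK8)] \textbf{Reeh-Schlieder property for $V_+$:} $\Omega$ is cyclic and
separating for $\A(V_+)$.
\item[(HK9)] \textbf{Bisognano-Wichmann property for $V_+$:}
$\Delta_{V_+}^{it}=U(\Lambda_+(t)\times\Lambda_+(t))$.
\end{enumerate}
In addition, one of the following two conditions is imposed.
\begin{enumerate}
\item[(HK10a)] \textbf{Modular covariance:} for all $t$,
\[
 \Ad\Delta_{B_\rL}^{it}(\A(D_0))=\Ad U(\Lambda_+(t)\times\iota)(\A(D_0)).
\]
\item[(HK10b)] \textbf{$\cyl$-strong additivity:} for $a<b<c$ and $d>0$,
\[
 \A((0,d)\times(b,c))=\A(\RR_+\times(a,c))\cap\A((d,\infty)\times(a,b))'.
\]
\end{enumerate}
The net is \textbf{M\"obius covariant} if $U$ extends to a representation of $G$ and
$\A$ extends to an isotonous, local and $G$-covariant net on the double cones of $\cyl$.

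We record some immediate consequences of (HK1)--(HK9). The vector $\Omega$ is fixed by
$U(\PP\times\PP)$. It is cyclic and separating for the algebras of wedges and
half-bands, by (HK2) and (HK5). The subalgebra $\A(W_\rR)\subset\A(W_\rL)'$ is boost
invariant, so (HK6) and Takesaki's theorem give
\begin{equation}\label{eq:duality}
 \A(W_\rR)=\A(W_\rL)',\qquad \Delta_{W_\rR}^{it}=U(\Lambda_-(t)\times\Lambda_+(t)).
\end{equation}
Hence (HK1)--(HK9) are preserved when the two lightrays are exchanged. Finally, if
$\Subset$ denotes relatively compact inclusion, then for every rectangle $X$
\begin{equation}\label{eq:inner}
 \A(X)=\bigvee_{D\Subset X}\A(D).
\end{equation}
Indeed, let $D\subset X$ be a double cone, and let $p_n$ be the dilation by $1-1/n$
about its centre. Then $p_nD\Subset X$, and each $A\in\A(D)$ is the strong limit of
$\Ad U(p_n)(A)\in\A(p_nD)$.

\section{Proof of M\"obius covariance}\label{sec:proof}

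Throughout this section $(\A,U,\Omega)$ satisfies (HK1)--(HK9).

\begin{lemma}\label{lem:chiral}
The representation $p\mapsto U(\iota\times p)$ of $\PP$ extends to a representation
$U_\rR$ of $\uMob$ which fixes $\Omega$, commutes with $U(\PP\times\iota)$, and
satisfies
\[
 R(t):=U_\rR(\Lambda_2(t))=U(\Lambda_+(-t)\times\iota)\,\Delta_{B_\rL}^{it}.
\]
Symmetrically, $p\mapsto U(p\times\iota)$ extends to a representation $U_\rL$ which
fixes $\Omega$, commutes with $U(\iota\times\PP)$, and satisfies
\[
 L(t):=U_\rL(\Lambda_2(t))=U(\iota\times\Lambda_+(-t))\,\Delta_{B_\rR}^{it}.
\]
\end{lemma}

\begin{proof}
Let $\M_k=\A(\RR_+\times I_k)$ and $z(t)=U(\Lambda_+(t)\times\iota)$. Since $z(t)$
normalizes $\M_k$, it commutes with $\Delta_{\M_k}$. So
$R_k(t)=z(-t)\Delta_{\M_k}^{it}$ is a one-parameter group which fixes $\Omega$ and
commutes with $z$. By Theorem \ref{thm:borchers}, $\Delta_{\M_k}^{it}$ acts on
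$U(\tau_a\times\iota)$ exactly as $z(t)$ does. Hence $R_k$ commutes with all of
$U(\PP\times\iota)$.

We check the hypothesis of Lemma \ref{lem:three}. The region $\RR_+\times I_1$ is a
translate of $W_\rL$, and $\RR_+\times I_3=V_+$. So by (HK6) and (HK9),
\[
 \Delta_{\M_k}^{it}=U(\Lambda_+(t)\times\Lambda_k(t)),\qquad
 R_k(t)=U(\iota\times\Lambda_k(t)),\qquad k=1,3.
\]
The second formula settles the pair $\{1,3\}$. The first shows that, for $k=1,3$,
Theorem \ref{thm:hsmi} applies to $\M_2\subset\M_k$ and $I_2\subset I_k$. Let $V$ be
the resulting representation of $\PP_{2k}$. A multiple of $\log g'$, evaluated at the
common endpoint of $I_2$ and $I_k$, is a homomorphism $\chi:\PP_{2k}\to\RR$ with
$\chi(\Lambda_2(t))=\chi(\Lambda_k(t))=t$. Then $g\mapsto z(-\chi(g))V(g)$ is the
representation required for the pair $\{2,k\}$.

Lemma \ref{lem:three} now yields $U_\rR$. It has the stated properties because
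$\Lambda_1,\Lambda_3$ generate $\PP$ and $\Lambda_1,\Lambda_2,\Lambda_3$ generate
$\uMob$. Exchanging the lightrays yields $U_\rL$.
\end{proof}

In this notation, (HK10a) says precisely that $R(t)$ normalizes $\A(D_0)$ for all $t$.

\begin{lemma}\label{lem:cov}
Let $I$ be an interval such that $R(t)$ normalizes $\A(I\times(0,1))$ for all $t$. Then
\begin{equation}\label{eq:covR}
 \Ad U_\rR(g)(\A(I\times K))=\A(I\times gK)\quad
 \text{whenever $K$ and $gK$ are intervals.}
\end{equation}
The same holds for $L$ and $U_\rL$, with the lightrays exchanged.
\end{lemma}

\begin{proof}
If $K$ and $gK$ are bounded, choose $p,q\in\PP$ with $pK=(0,1)$ and $q(0,1)=gK$. Then
$q^{-1}gp^{-1}$ stabilizes $(0,1)$, so $g=q\Lambda_2(t)p$ for some $t$. Applying the
three factors in turn gives \eqref{eq:covR}. In general, $g$ maps the intervals
$K_0\Subset K$, which are bounded, onto the intervals $\Subset gK$, and the claim
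follows from \eqref{eq:inner}.
\end{proof}

\begin{proposition}\label{prop:ba}
Condition \textup{(HK10b)} implies \textup{(HK10a)}.
\end{proposition}

\begin{proof}
By its definition $R(t)$ normalizes $\A(B_\rL)$, and it commutes with
$U(\tau_1\times\iota)$. So \eqref{eq:covR} holds for $I=\RR_+$ and $I=(1,\infty)$.
By (HK10b),
\[
 \A(D_0)=\A(\RR_+\times(a,1))\cap\A((1,\infty)\times(a,0))'\quad\text{for every }a<0.
\]
For small $|t|$, the map $\Lambda_2(t)$ fixes $0$ and $1$ and sends $-1$ to some $a<0$.
Thus $\Ad R(t)$ takes the right-hand side for $-1$ to the right-hand side for $a$. So
$R(t)$ normalizes $\A(D_0)$ for small $|t|$, and hence for all $t$.
\end{proof}

\begin{theorem}\label{thm:main}
A net $(\A,U,\Omega)$ satisfying \textup{(HK1)--(HK9)} and \textup{(HK10a)} is
M\"obius covariant.
\end{theorem}

\begin{proof}
By (HK4) and the first identity in \eqref{eq:rel}, the groups
$a\mapsto U_\rL(\sigma_a)$ and $a\mapsto U_\rR(\sigma_a)$ have negative generators.

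\medskip\noindent
\emph{The two representations commute.} The unitary $R(t)$ normalizes $\A(D_0)$ and
commutes with $U(\PP\times\iota)$. It therefore normalizes $\A(I\times(0,1))$ for every
bounded interval $I$, and hence for every interval. So \eqref{eq:covR} holds for all
$I$. In particular, for $a>0$,
\[
 \Ad U_\rR(\sigma_a)(\A(B_\rR))=\A((0,1)\times(0,1/a))\subset\A(B_\rR).
\]
Theorem \ref{thm:borchers} and the second identity in \eqref{eq:rel} give
\[
 \Ad\Delta_{B_\rR}^{it}\big(U_\rR(\sigma_a)\big)=U_\rR(\sigma_{e^{2\pi t}a})
 =\Ad U(\iota\times\Lambda_+(t))\big(U_\rR(\sigma_a)\big),\qquad a,t\in\RR .
\]
This says that $L(t)$ commutes with $U_\rR(\sigma_a)$. By Lemma \ref{lem:chiral} it
commutes with $U_\rR(\PP)$, hence with all of $U_\rR$. By the same lemma $U_\rL(\PP)$
commutes with $U_\rR$. Thus $U_\rL$ and $U_\rR$ commute, and
$U(g_1\times g_2):=U_\rL(g_1)U_\rR(g_2)$ extends $U$ to $\uMob\times\uMob$.

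\medskip\noindent
\emph{Covariance on $M$.} The unitary $L(t)$ normalizes $\A(B_\rR)$ and commutes with
$U_\rR$. By \eqref{eq:covR} it normalizes $\A((0,1)\times K)$ for every interval $K$,
so Lemma \ref{lem:cov} applies to $U_\rL$ as well. Acting on one lightray at a time,
we obtain, for $g\in\uMob\times\uMob$,
\begin{equation}\label{eq:cov}
 \Ad U(g)(\A(X))=\A(gX)\quad\text{whenever $X$ and $gX$ are rectangles.}
\end{equation}

\medskip\noindent
\emph{The representation factors through $G$.} Let $J$ be the modular conjugation of
$\A(W_\rL)$, and let $Z=U(\rho_{-\pi}\times\rho_\pi)$. This rotation maps $W_\rL$ onto
$W_\rR$. By \eqref{eq:cov} and \eqref{eq:duality} we have
$Z\A(W_\rL)Z^*=\A(W_\rL)'$, and therefore $JZJ=Z$.

On the other hand, for $a\ge0$ each of
\[
 \tau_a\times\iota,\qquad\sigma_a\times\iota,\qquad
 \iota\times\tau_{-a},\qquad\iota\times\sigma_{-a}
\]
maps $W_\rL$ to a rectangle inside $W_\rL$, and each of the four unitary groups has a
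generator of definite sign. By \eqref{eq:cov} and Theorem \ref{thm:borchers}, $\Ad J$
inverts these groups. The word $\rho_\pi=\tau_1\sigma_{-1}\tau_1$ reads the same
backwards, so $\Ad J$ also inverts the commuting unitaries $U_\rL(\rho_\pi)$ and
$U_\rR(\rho_\pi)$. Therefore $JZJ=Z^{-1}$. We conclude that $U(\zeta)=Z^2=1$.

\medskip\noindent
\emph{Extension to $\cyl$.} For $g\in\uMob\times\uMob$ put
$\widetilde\A(gD_0)=\Ad U(g)(\A(D_0))$. By \eqref{eq:cov}, this algebra depends only
on the set $gD_0\subset\Sigma\times\Sigma$, and it equals $\A(gD_0)$ when that set is a
rectangle. Since $U(\zeta)=1$, it depends only on the image of the set in $\cyl$. So
$\widetilde\A$ is a $G$-covariant extension of $\A$ to the double cones of $\cyl$.
If $O_1\subset O_2$, move $O_2$ to $D_0$; isotony then follows from (HK1). If $O_1$
and $O_2$ are spacelike separated, move $O_1$ to $W_\rL$. Then $O_2\subset W_\rR$, and
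locality follows from isotony and \eqref{eq:duality}.
\end{proof}

\begin{corollary}
A net $(\A,U,\Omega)$ satisfying \textup{(HK1)--(HK9)} and \textup{(HK10b)} is
M\"obius covariant.
\end{corollary}

\begin{proof}
By Proposition \ref{prop:ba}, Theorem \ref{thm:main} applies.
\end{proof}

\section{Comments on the proof and the assumptions}\label{sec:comments}

The modular groups of double cones are now an output of the proof. Every double cone
$O=I\times K$ of $\cyl$ is an image of $W_\rL$ under $G$. Transporting (HK6) and
\eqref{eq:duality} gives
\[
 \Delta_O^{it}=U(\Lambda_I(t)\times\Lambda_K(t)),\qquad
 \widetilde\A(O')=\widetilde\A(O)',
\]
where $O'$ is the spacelike complement in $\cyl$. In particular
$\Delta_{D_0}^{it}=L(t)R(t)$. This is the identity which \cite{MT19} has to establish
first, in order to see that $U_\rL$ and $U_\rR$ commute. The order of the last two
steps is also the reverse of that in \cite[Appendix A]{MT19}. Since $U(\zeta)=1$ is
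proved inside $M$, the periodicity of the extended net needs no separate argument.

Uniqueness of the vacuum was not used. Condition (HK10a) enters only at the start of
the commutation step, to make $U_\rR$ act covariantly on double cones. We have not
addressed the question, raised in \cite[Section 5.3]{MT19}, whether it can be weakened.

{\small
\begin{thebibliography}{99}

\bibitem{AZ05} H.~Araki and L.~Zsid\'o, Extension of the structure theorem of Borchers
and its application to half-sided modular inclusions, \emph{Rev. Math. Phys.}
\textbf{17} (2005), 491--543.

\bibitem{Borchers92} H.-J.~Borchers, The CPT-theorem in two-dimensional theories of
local observables, \emph{Commun. Math. Phys.} \textbf{143} (1992), 315--332.

\bibitem{BGL93} R.~Brunetti, D.~Guido and R.~Longo, Modular structure and duality in
conformal quantum field theory, \emph{Commun. Math. Phys.} \textbf{156} (1993),
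201--219.

\bibitem{Chevalley46} C.~Chevalley, \emph{Theory of Lie Groups I}, Princeton University
Press, 1946.

\bibitem{Florig98} M.~Florig, On Borchers' theorem, \emph{J. Math. Phys.} \textbf{39}
(1998), 3242--3244.

\bibitem{GF93} F.~Gabbiani and J.~Fr\"ohlich, Operator algebras and conformal field
theory, \emph{Commun. Math. Phys.} \textbf{155} (1993), 569--640.

\bibitem{GL96} D.~Guido and R.~Longo, The conformal spin and statistics theorem,
\emph{Commun. Math. Phys.} \textbf{181} (1996), 11--35.

\bibitem{GLW98} D.~Guido, R.~Longo and H.-W.~Wiesbrock, Extensions of conformal nets
and superselection structures, \emph{Commun. Math. Phys.} \textbf{192} (1998),
217--244.

\bibitem{Kuckert95} B.~Kuckert, A new approach to spin and statistics,
\emph{Lett. Math. Phys.} \textbf{35} (1995), 319--331.

\bibitem{Longo08} R.~Longo, Real Hilbert subspaces, modular theory,
$\mathrm{SL}(2,\RR)$ and CFT, in \emph{Von Neumann Algebras in Sibiu}, Theta,
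Bucharest, 2008, 33--91.

\bibitem{MNO26} V.~Morinelli, K.-H.~Neeb and G.~\'Olafsson, Orthogonal pairs of Euler
elements II: Geometric Bisognano--Wichmann and spin--statistics theorems,
arXiv:2603.26390 (2026).

\bibitem{MT19} V.~Morinelli and Y.~Tanimoto, Scale and M\"obius covariance in
two-dimensional Haag-Kastler net, \emph{Commun. Math. Phys.} \textbf{371} (2019),
619--650. Statement numbers refer to arXiv:1807.04707.

\bibitem{Nakayama15} Y.~Nakayama, Scale invariance vs conformal invariance,
\emph{Phys. Rep.} \textbf{569} (2015), 1--93.

\bibitem{Polchinski88} J.~Polchinski, Scale and conformal invariance in quantum field
theory, \emph{Nucl. Phys. B} \textbf{303} (1988), 226--236.

\bibitem{TakesakiII} M.~Takesaki, \emph{Theory of Operator Algebras II}, Springer, 2003.

\bibitem{Wiesbrock93} H.-W.~Wiesbrock, Half-sided modular inclusions of
von-Neumann-algebras, \emph{Commun. Math. Phys.} \textbf{157} (1993), 83--92.

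\bibitem{Zamolodchikov86} A.~B.~Zamolodchikov, ``Irreversibility'' of the flux of the
renormalization group in a 2D field theory, \emph{JETP Lett.} \textbf{43} (1986),
730--732.

\end{thebibliography}
}
\end{document}
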